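# Dynamical mean-field limit for Brownian motion in a random polytope and for nonsmooth gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical mean-field theory reduces high-dimensional dynamics with random data to scalar processes. The known continuous-time theorems need a regular force, and their equations contain its derivative. We prove a mean-field limit for dynamics with hard constraints and nonsmooth potentials, at every temperature including zero and on every finite time interval. Examples are reflected Brownian motion in a Gaussian random polytope and the gradient flows of the LASSO, the support vector machine and nonnegative least squares. The limit is the unique solution of two coupled one-dimensional Skorokhod problems. At positive temperature the faces of the polytope act through their local time and a bounded memory kernel.

*Keywords:* dynamical mean-field theory, reflected diffusions, Skorokhod problem, perceptron, propagation of chaos.

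## 1. Introduction

### 1.1. Description of the model

A Brownian particle moves in $\mathbb R^d$ inside a polytope cut out by $n$ random half-spaces, where $n$ is proportional to $d$. Each face pushes the particle back through its local time. A push from one face changes the distance to every other face by a random amount of relative size $d^{-1/2}$, and the total effect is of order one. We ask how one coordinate, and the distance to one face, evolve as $d\to\infty$. The same question arises for gradient flows whose potential has kinks, and we treat the two together.

Fix $M\ge1$. A *potential* is a function $v=v_1+v_2+\chi_I$ on $\mathbb R$ such that:

- $v_1$ is convex and $M$-Lipschitz;
- $v_2$ has an $M$-Lipschitz derivative;
- $I$ is a closed interval, either unbounded or of length in $[1/M,M]$, and $\chi_I$ is $0$ on $I$ and $+\infty$ elsewhere.

We assume the following.

**(A1)** The matrix $X\in\mathbb R^{n\times d}$ has rows $x_i$ and i.i.d. $N(0,1/d)$ entries, and $n/d\to\alpha\in(0,\infty)$. The vectors $\theta^*,\theta_0,\bar\theta\in\mathbb R^d$ are deterministic, with $|\theta^*|^2=d$ and $|\bar\theta|^2\le Md$. The empirical law of $(\theta^*_j,\theta_{0,j})$ converges in the Wasserstein distance $\mathcal W_2$ to the law of a pair $(\vartheta^*,\vartheta_0)$. We put $z_i=(x_i\cdot\theta^*,\xi_i)$, where the $\xi_i$ are i.i.d. copies of a square integrable variable $\xi$, independent of $X$.

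**(A2)** The function $\rho$ is a potential with interval $J$. For $z\in\mathbb R^2$, $\ell(\cdot,z)$ is a potential with interval $I(z)$. Its three parts are Borel in $z$, and $|\partial_y\ell_2(0,z)|\le M(1+|z|)$.

**(A3)** Almost surely $\theta_0$ satisfies all the constraints $\theta_j\in J$ and $x_i\cdot\theta\in I(z_i)$, and $\bar\theta$ satisfies them strictly. For each $\delta>0$ there is $\kappa>0$ such that, with probability tending to one, at most $\delta d$ constraints have slack less than $\kappa$ at $\bar\theta$.

Let $\sigma\ge0$ and let $B$ be a $d$-dimensional Brownian motion independent of the data. The dynamics starts at $\theta_0$ and is given by
$$
d\theta_t\in-\partial H(\theta_t)\,dt+\sigma\,dB_t,\qquad H(\theta)=\sum_{j=1}^d\rho(\theta_j)+\sum_{i=1}^n\ell(x_i\cdot\theta,z_i).\tag{1.1}
$$
Write $H=\Psi+H_2$, where $H_2$ collects the terms $\rho_2,\ell_2$. Then $\Psi$ is convex and its domain has an interior point. By Cépa's theorem [10], (1.1) has a unique strong solution. It has the form $\theta_t=\theta_0+\sigma B_t-\int_0^t\nabla H_2(\theta_u)du-k_t$, where $k$ is continuous and of bounded variation, and
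$$
(\theta_t-\theta'_t)\cdot dk_t\ge(\Psi(\theta_t)-\Psi(\theta'_t))\,dt\tag{1.2}
$$
for every continuous path $\theta'$ satisfying the constraints. Put $r_i(t)=x_i\cdot\theta_t$.

The assumptions hold for every $\alpha$ in the following examples.

1. *Random polytopes.* Take $\ell=\chi_{(-\infty,b]}$ or $\chi_{[-b,b]}$ with $b>0$, take $\rho$ quadratic or $\chi_{[-1,1]}$, and let $\theta_0=\bar\theta=0$.
2. *The version space of a perceptron.* Take the constraints $(x_i\cdot\theta)(x_i\cdot\theta^*)\ge0$, with $\rho$ quadratic, $\bar\theta=\theta^*$ and $\theta_0\in\{0,\theta^*\}$.
3. *Nonsmooth estimators.* Combine the square, logistic, hinge or quantile loss with the ridge, LASSO or SCAD penalty, or with the constraint $\theta\ge0$.

### 1.2. The limit equations

Fix $T>0$. A pair $(y,\Lambda)$ of continuous real functions on $[0,T]$ *solves the Skorokhod problem for $v$* if $y$ takes values in $I$, $\Lambda$ has bounded variation, $\Lambda_0=0$, and $N_t=\Lambda_t-\int_0^tv_2'(y_u)du$ satisfies
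$$
\int_s^t(y_u-c)\,dN_u\ge\int_s^t\big(v_1(y_u)-v_1(c)\big)du\qquad(c\in I,\ s\le t).\tag{1.3}
$$
This is the meaning of $d\Lambda\in\partial v(y)dt$. For $v=\chi_{(-\infty,b]}$ it says that $\Lambda$ is nondecreasing and grows only when $y=b$.

We use two probability spaces, one for a typical coordinate and one for a typical sample.

- $\Omega_1$ is generated by three independent objects: $(\vartheta^*,\vartheta_0)$, a scalar Brownian motion $B$, and an i.i.d. standard normal sequence $(\gamma_k)$.
- $\Omega_2$ is generated by $\xi$ and an independent i.i.d. standard normal sequence $(\gamma'_k)$.

Let $\mathcal H_1=L^2(\Omega_1)$ with inner product $\mathbb E[uu']$, and $\mathcal H_2=L^2(\Omega_2)$ with inner product $\alpha\mathbb E[vv']$. Choose any orthonormal bases $(e_k)$ of $\mathcal H_1$ and $(f_k)$ of $\mathcal H_2$. Define bounded operators $U:\mathcal H_1\to\mathcal H_2$ and $V:\mathcal H_2\to\mathcal H_1$ by $Ue_k=\gamma'_k$ and $Vf_k=\gamma_k$. Put $z=(U\vartheta^*,\xi)$.

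The limit equations ask for processes $(\theta,K)$ on $\Omega_1$ and $(r,L)$ on $\Omega_2$ such that
$$
\begin{aligned}
&r_t=U\theta_t+V^*\theta_t,\\
&\theta_t=\vartheta_0+\sigma B_t-K_t-VL_t-U^*L_t,\\
&(\theta,K)\text{ solves the Skorokhod problem for }\rho,\\
&(r,L)\text{ solves the Skorokhod problem for }\ell(\cdot,z).
\end{aligned}\tag{1.4}
$$
The first two lines hold in $L^2$ for each $t$, and the last two hold almost surely. We require that all four processes have square integrable suprema, and that $K$ and $L$ have integrable total variation.

Here $U\theta_t$ is a Gaussian process with covariance $\mathbb E[\theta_t\theta_s]$, and $VL_t$ is a Gaussian process with covariance $\alpha\mathbb E[L_tL_s]$. These are the two cavity fields. The adjoint terms describe the reaction of the rest of the system. For smooth forces, Gaussian integration by parts expresses them through response functions, but (1.4) does not involve any derivative of the force.

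### 1.3. Main results

Assume (A1)–(A3).

**Theorem 1.1.** *The system (1.4) has a solution, and $(\theta,r)$ is the same for all solutions.*

**Theorem 1.2 (Mean-field limit).** *As $d\to\infty$,*
$$
\frac1d\sum_{j=1}^d\delta_{(\theta_j^*,\,\theta_j(\cdot))}\to\mathrm{Law}(\vartheta^*,\theta),\qquad
\frac1n\sum_{i=1}^n\delta_{(z_i,\,r_i(\cdot))}\to\mathrm{Law}(z,r)
$$
*in probability, in $\mathcal W_2$ on $\mathbb R\times C[0,T]$ and $\mathbb R^2\times C[0,T]$ respectively. Any fixed number of the pairs $(z_i,r_i)$ converge in law to independent copies of $(z,r)$.*

In particular, the limit laws do not depend on the bases used to define $U$ and $V$.

At positive temperature the reaction on a sample is explicit. Put
$$(g,w_t,\beta_t)=(U\vartheta^*,U\theta_t,UB_t),$$
$$m(t)=\mathbb E[\theta_t\vartheta^*],\qquad C(t,s)=\mathbb E[\theta_t\theta_s],\qquad \Sigma(t,s)=\mathbb E[\theta_tB_s].$$
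Then $(g,w,\beta)$ is centered Gaussian and independent of $\xi$. The variable $g$ is standard normal and $\beta$ is a Brownian motion independent of $g$. The covariances of $w_t$ with $g$, $w_s$ and $\beta_s$ are $m(t)$, $C(t,s)$ and $\Sigma(t,s)$.

**Theorem 1.3 (Memory kernel).** *Let $\sigma>0$. There are Borel functions $R(t,\cdot)$, bounded uniformly in $t\le T$, such that $\Sigma(t,s)=\sigma\int_0^{s\wedge t}R(t,u)du$. There is a solution of (1.4) for which the measure $\mathbb E|dL|$ is absolutely continuous and, for each $t$, almost surely*
$$
r_t=w_t-\int_0^tR(t,s)\,dL_s.\tag{1.5}
$$
*If $\rho(y)=\lambda y^2/2$, the equations close on $\Omega_2$:*
$$
\begin{aligned}
m(t)&=m(0)-\lambda\int_0^tm(u)du-\alpha\mathbb E[L_tg],\\
C(t,s)&=C(0,s)+\sigma\Sigma(s,t)-\lambda\int_0^tC(u,s)du-\alpha\mathbb E[L_tr_s],\\
\Sigma(t,s)&=\sigma(t\wedge s)-\lambda\int_0^t\Sigma(u,s)du-\alpha\mathbb E[L_t\beta_s].
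\end{aligned}\tag{1.6}
$$

For a polytope, (1.5) describes a Gaussian process reflected at a wall, with each push remembered through $R$.

In the strongly convex case the limits $d\to\infty$ and $t\to\infty$ commute. Let $\nu_t^d$ be the empirical law of $(\theta_j^*,\theta_j(t))$, and let $\nu_t=\mathrm{Law}(\vartheta^*,\theta_t)$.

**Corollary 1.4.** *Suppose that $\ell_2(\cdot,z)$ and $\rho_2(y)-cy^2/2$ are convex, for some $c>0$. Then $\nu_t$ converges exponentially fast in $\mathcal W_2$ to a law $\nu_\infty$, and $\sup_{t\ge0}\mathbb P(\mathcal W_2(\nu_t^d,\nu_t)>\delta)\to0$ for every $\delta>0$. If $\theta$ is drawn from the invariant law of (1.1), the empirical law of $(\theta_j^*,\theta_j)$ converges to $\nu_\infty$ in probability.*

**Remark 1.5.** Uniqueness is proved for (1.4). We do not claim it for the reduced system (1.5)–(1.6) taken alone, nor for $K$ and $L$ separately. We treat only Gaussian data and a single vector $\theta$.

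### 1.4. Organization of the paper

Section 2 replaces the walls and kinks by smooth forces and bounds the error uniformly in the dimension. Subsection 3.1 states what is needed to let $d\to\infty$. Subsection 3.2 deduces Theorems 1.2 and 1.3 and Corollary 1.4, and Subsection 3.3 proves the auxiliary statements, including existence for (1.4). Section 4 proves uniqueness.

### 1.5. Background

Dynamical mean-field theory (DMFT) goes back to Sompolinsky and Zippelius [22]. It was made rigorous for spin glasses by Ben Arous and Guionnet [7] and by Ben Arous, Dembo and Guionnet [6]. Agoritsas, Biroli, Urbani and Zamponi [1] derived the DMFT equations of the perceptron by physical arguments. These equations contain the mean second derivative of the potential. The model with hard constraints, whose volume Gardner [16] computed, is a singular limit of theirs.

Celentano, Cheng and Montanari [9] proved DMFT for flows with random data and Lipschitz forces, by discretizing time. Fan, Ko, Loureiro, Lu and Shen [14] treated Langevin dynamics in the linear model with a twice differentiable drift. Fan and Wang [15] and Nishiyama and Imaizumi [21] treated stochastic gradient dynamics, also with smooth forces. Some of these papers allow non-Gaussian data or several vectors $\theta$. For a fixed number of discrete steps, see [13, 17, 25]. We know of no earlier continuous-time result for such models that allows reflection, or that covers a flow such as the LASSO flow.

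Mean-field limits with reflection are known when the local times enter with weights of order $1/n$; see Barnes [4], Baker, Hambly and Jettkant [3], and Atar [2]. In our model the weights are of order $n^{-1/2}$ and have both signs, which produces the Gaussian fields and the memory.

Several of our tools are known.

- We approximate the reflected system with an error uniform in its size and then exchange two limits. This is done for a Skorokhod map in [4] and for smooth disordered flows in [9].
- Monotonicity estimates and penalization for reflected equations go back to Tanaka [24] and to Lions, Menaldi and Sznitman [20].
- Lemma 2.1 is an inequality of Kashin type [19].
- Lemma 3.1 is the conditioning method of Bolthausen [8] and of Bayati and Montanari [5], in a form close to Yang's [25].
- Limits of random matrices have been described by operators on Gaussian spaces in [11, 12, 25].

The main new work is the set of dimension-free bounds in Section 2. The difficulty is that, when there are more faces than dimensions, the motion of the particle does not obviously control the forces on individual faces.

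### Notation

The *sites* are the $d$ coordinates and the $n$ samples. They form a set $S$, in which each site has mass $1/d$. We write $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $|\cdot|_1$ for the inner product and the $L^2$ and $L^1$ norms of this measure, also for vectors indexed by only one kind of site. Put
$$D\theta=(\theta,X\theta),\qquad\text{so that}\qquad D^*(K,L)=K+X^{\mathsf T}L.$$
Site $a$ carries a potential $v_a$ with interval $I_a$. Scalar functions act site by site, and $\mathrm{dist}(y)$ is the vector with entries $\mathrm{dist}(y_a,I_a)$.

In the limit we use the same notation with $S=\Omega_1\sqcup\Omega_2$, the measure $\mathbb P_1+\alpha\mathbb P_2$, and $\mathbf X=U+V^*$ in place of $X$. With $y=(\theta,r)$ and $\Lambda=(K,L)$, the first two lines of (1.4) read
$$y_t=D\theta_t,\qquad\theta_t=\vartheta_0+\sigma B_t-D^*\Lambda_t.$$
Constants $C$ may depend on $T$ and on the model, but not on $d$ or on the parameter $\varepsilon$ below.

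## 2. Skorokhod problem: regularization and estimates

We first show that forces on the sites cannot cancel unless their $L^1$ and $L^2$ norms are comparable.

**Lemma 2.1.** *There is $C_0$ such that, with probability tending to one,*
$$
\|\Lambda\|\le C_0(\|D^*\Lambda\|+|\Lambda|_1)\qquad\text{for all }\Lambda\in\mathbb R^S.\tag{2.1}
$$

*Proof.* Let $\mathcal T=\{L\in\mathbb R^n:\|L\|=1,\ |L|_1\le\delta\}$. For compact sets $\mathcal A,\mathcal B$ of unit vectors, a standard Gaussian matrix $G$ and standard Gaussian vectors $g,h$, Gordon's inequality [18] states that
$$\mathbb E\min_{t\in\mathcal A}\max_{u\in\mathcal B}t\cdot Gu\ge\mathbb E\max_{u\in\mathcal B}h\cdot u-\mathbb E\max_{t\in\mathcal A}g\cdot t.$$
Taking $\mathcal A=\mathcal T/\sqrt d$ and $\mathcal B=\{\pm1\}^d/\sqrt d$ gives
$$\mathbb E\min_{L\in\mathcal T}|X^{\mathsf T}L|_1\ge\sqrt{2/\pi}-\mathbb E\max_{L\in\mathcal T}\langle g,L\rangle.$$
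On $\mathcal T$ we have $\langle g,L\rangle\le u\delta+\|(|g|-u)_+\|$ for every $u>0$. Choose $u$ large and then $\delta$ small, so that this has mean at most $1/5$.

The minimum is a $1$-Lipschitz function of $X$. By Gaussian concentration it is at least $1/2$ with probability tending to one. On that event, for all $L$,
$$\|L\|\le\delta^{-1}|L|_1+2|X^{\mathsf T}L|_1.$$
Finally, for $\Lambda=(K,L)$ we have $|X^{\mathsf T}L|_1\le|K|_1+\|D^*\Lambda\|$ and $\|K\|\le\|D^*\Lambda\|+\|X\|_{\rm op}\|L\|$. Since $\|X\|_{\rm op}\le2+\sqrt\alpha$ with probability tending to one, (2.1) follows. ∎

Let $\mathcal G_d$ be the event that (2.1) holds, $\|X\|_{\rm op}\le2+\sqrt\alpha$, $\sum_i|z_i|^2\le Cd$, and at most $d/(4C_0^2)$ sites have slack less than $\kappa$ at $\bar\theta$. For suitable constants, $\mathbb P(\mathcal G_d)\to1$. **For the rest of this section the data are fixed in $\mathcal G_d$, and $\mathbb E$ integrates over $B$.** All bounds are uniform in the data.

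Put $\bar y=D\bar\theta$. Let $\kappa_a^+$ and $\kappa_a^-$ be the distances from $\bar y_a$ to the upper and lower endpoints of $I_a$.

**Lemma 2.2.** *Let $p^\pm\in[0,\infty)^S$ vanish wherever $\kappa^\pm=\infty$. Put $p=p^+-p^-$ and $\omega=\kappa^+p^++\kappa^-p^-$. Then*
$$\|p\|+|p^++p^-|_1\le C(\|D^*p\|+|\omega|_1).$$

*Proof.* At a site with slack at least $\kappa$, we have $p^++p^-\le\omega/\kappa$. At any site,
$$p^++p^-=|p|+2\min(p^+,p^-)\le|p|+2M\omega,$$
because $\kappa^++\kappa^-\ge1/M$. The sites with small slack have total mass at most $1/(4C_0^2)$. By Cauchy–Schwarz,
$$|p^++p^-|_1\le C|\omega|_1+\|p\|/(2C_0).$$
Insert this in (2.1) and absorb the last term. ∎

We now regularize the force. Let $0<\varepsilon\le1$, and let $\phi_\varepsilon$ be a standard mollifier supported in $[-\varepsilon,\varepsilon]$. Let $q(x)=x^2/2$ on $[0,1]$ and $q(x)=x-1/2$ for $x\ge1$. At each site set $F^\varepsilon=G^\varepsilon+P^\varepsilon$, where
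$$
G^\varepsilon=\phi_\varepsilon*(v_1'+v_2'),\qquad P^\varepsilon(y)=\pm\varepsilon^{-1}q\big(\mathrm{dist}(y,I)/\varepsilon\big).
$$
The sign is $+$ above $I$ and $-$ below $I$. The function $F^\varepsilon$ is $C^1$ with bounded derivative.

Since $q'\le1$, $(q')^2\le2q$ and $x\le q(x)+1$,
$$
0\le(P^\varepsilon)'\le\min\big(\varepsilon^{-2},\ 2\varepsilon^{-3/2}|P^\varepsilon|^{1/2}\big),\qquad\mathrm{dist}(y,I)\le\varepsilon+\varepsilon^2|P^\varepsilon(y)|.\tag{2.2}
$$
Projecting $y'$ onto $I$ shows that, for all real $y,y'$,
$$
(y-y')P^\varepsilon(y)\ge-\mathrm{dist}(y',I)\,|P^\varepsilon(y)|.\tag{2.3}
$$
Also $\|G^\varepsilon(y)\|\le C(1+\|y\|)$ and $-M\le(G^\varepsilon)'\le C/\varepsilon$. For $\varepsilon'\le\varepsilon$,
$$
(y-y')\big(G^\varepsilon(y)-G^{\varepsilon'}(y')\big)\ge-C|y-y'|^2-C\varepsilon.\tag{2.4}
$$
Indeed, $v_2'$ is Lipschitz. The contribution of $v_1'$ is nonnegative when $|y-y'|>2\varepsilon$, and is $O(\varepsilon)$ otherwise.

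The regularized dynamics is
$$
\theta^\varepsilon_t=\theta_0+\sigma B_t-A^\varepsilon_t,\qquad A_t^\varepsilon=D^*\Lambda_t^\varepsilon,\qquad\Lambda^\varepsilon_t=\int_0^tF^\varepsilon(y_u^\varepsilon)du,\qquad y^\varepsilon=D\theta^\varepsilon.\tag{2.5}
$$
When $\varepsilon$ is fixed we omit it, and write $F_t,G_t,P_t$ for the forces at time $t$.

**Proposition 2.3.** *For every $k\ge1$, $\mathbb E\sup_{t\le T}\|\theta^\varepsilon_t\|^k\le C_k$. For every Borel set $\Gamma\subset[0,T]$ with Lebesgue measure $|\Gamma|$,*
$$
\mathbb E\int_\Gamma(|P_t|_1+|G_t|_1)\,dt\le C|\Gamma|^{1/3}.\tag{2.6}
$$
*Moreover,*
$$
\mathbb E\int_0^T\|D^*F_t\|^2dt\le C\varepsilon^{-3/2},\qquad\mathbb E\int_0^T\|P_t\|^2dt\le C\varepsilon^{-7/4}.\tag{2.7}
$$

*Proof.* **Step 1: moments.** Work on $[0,2T]$. Put $Q_t=\langle y_t-\bar y,P_t\rangle\ge0$. By Itô's formula,
$$
d\|\theta_t-\bar\theta\|^2=\big(-2Q_t-2\langle y_t-\bar y,G_t\rangle+\sigma^2\big)dt+2\sigma\langle\theta_t-\bar\theta,dB_t\rangle.\tag{2.8}
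$$
The Burkholder–Davis–Gundy and Gronwall inequalities give the moment bounds. Taking expectations then gives $\mathbb E\int_0^{2T}Q_t\,dt\le C$. The same computation with the feasible point $\theta_0$ in place of $\bar\theta$ gives $\mathbb E\|\theta_t-\theta_0\|^2\le Ct$.

**Step 2: the mean wall force.** Let $\Delta(s,t)$ be the $\mathcal W_2$ distance, for the norm $\|\cdot\|$, between the laws of $\theta_s$ and $\theta_t$. By (2.8) and (2.5), for $s\le t$,
$$
\mathbb E\int_s^tQ_u\,du+\Big\|D^*\,\mathbb E\int_s^tP_u\,du\Big\|\le C\big(\Delta(s,t)+t-s\big).
$$
Apply Lemma 2.2 with $p^\pm=\mathbb E\int_s^t(P_u)_\pm du$, for which $|\omega|_1\le\mathbb E\int_s^tQ_u\,du$. We get
$$
\mathbb E\int_s^t|P_u|_1du\le C\big(\Delta(s,t)+t-s\big).\tag{2.9}
$$
For $s=0$, the right side is at most $C\sqrt t$.

**Step 3: dilation of time.** Let $0<\mu\le1$. The process $\theta_{(1+\mu)t}$ has the law of the solution $\theta'$ of (2.5) with force $(1+\mu)F$ and noise $\sigma\sqrt{1+\mu}\,B$. We claim that
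$$
(y-y')\big(P(y)-(1+\mu)P(y')\big)\ge-\mu^2\,\mathrm{dist}(y',I)\,|P(y')|.\tag{2.10}
$$
This is clear if $y'\in I$. By symmetry, suppose that $y'$ lies above the upper endpoint $b$. The left side is negative only if $y>y'$ and $P(y)<(1+\mu)P(y')$. Since $P(y)/(y-b)$ is nondecreasing for $y>b$, this forces $y-y'<\mu(y'-b)$. Also $P(y)\ge P(y')$, and (2.10) follows.

Summed over the sites, the right side of (2.10) is at least $-\mu^2Q'_t$, where $Q'$ is defined from $\theta'$. Itô's formula therefore gives
$$
\mathbb E\|\theta_t-\theta_t'\|^2\le C\int_0^t\mathbb E\|\theta_u-\theta'_u\|^2du+C\mu^2\,\mathbb E\int_0^t(1+\|\theta'_u\|^2+Q'_u)du.
$$
By Step 1 and Gronwall's inequality, $\Delta(t,(1+\mu)t)\le C\mu$. Letting $\mu\to0$ in (2.9) yields $\mathbb E|P_t|_1\le C/t$.

Hence, for every $\tau>0$,
$$\mathbb E\int_\Gamma|P_t|_1dt\le C(\sqrt\tau+|\Gamma|/\tau).$$
Take $\tau=|\Gamma|^{2/3}$. Since $\mathbb E|G_t|_1\le C$, this proves (2.6).

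**Step 4: energy.** Let $H^\varepsilon(\theta)=d^{-1}\sum_a\int_{(D\theta_0)_a}^{(D\theta)_a}F_a^\varepsilon(y)dy$. Then $H^\varepsilon(\theta_0)=0$ and $H^\varepsilon(\theta)\ge-C(1+\|\theta\|^2)$. The rows of $D$ have bounded Euclidean length. Itô's formula for $H^\varepsilon$, with (2.2) and (2.6), gives
$$
\mathbb E\int_0^T\|D^*F_t\|^2dt\le C+C\,\mathbb E\int_0^T\big(\varepsilon^{-1}+\varepsilon^{-3/2}|P_t|_1^{1/2}\big)dt\le C\varepsilon^{-3/2}.
$$
The same bound holds for $D^*P_t$.

Put $Z=1+\sup_{t\le T}\|\theta_t\|$. Since $Q_t=\langle\theta_t-\bar\theta,D^*P_t\rangle$, Lemma 2.2 gives $\|P_t\|\le CZ\|D^*P_t\|$. Since $\theta_0$ is feasible, we also have $\|P_t\|\le C\varepsilon^{-2}Z$. Use the first bound on $\{Z\le\varepsilon^{-1/8}\}$ and the second on its complement. As $Z$ has bounded moments of every order, the second part of (2.7) follows. ∎

**Proposition 2.4.** *For $0<\varepsilon'\le\varepsilon\le1$ and $0<\tau\le T$,*
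$$
\mathbb E\sup_{t\le T}\|\theta_t^\varepsilon-\theta_t^{\varepsilon'}\|^2\le C\varepsilon^{1/4},\tag{2.11}
$$
$$
\mathbb E\int_0^{T-\tau}\|A^\varepsilon_{s+\tau}-A^\varepsilon_s\|^2ds\le C\tau^{9/8}.\tag{2.12}
$$

*Proof.* First let $\varepsilon/2\le\varepsilon'\le\varepsilon$, and mark the second solution with a prime. The noise cancels in $\theta-\theta'$. By (2.2)–(2.4),
$$
\frac d{dt}\|\theta_t-\theta'_t\|^2\le C\|\theta_t-\theta'_t\|^2+C\varepsilon(1+|P_t|_1+|P'_t|_1)+C\varepsilon^2(\|P_t\|^2+\|P'_t\|^2).
$$
Gronwall's inequality, (2.6) and (2.7) give (2.11) in this case. For general $\varepsilon'$, sum the square roots of these bounds over dyadic scales.

For (2.12) we may assume $\tau\le1$. Put $a(u)=\|A_u-A_s\|^2$ for $s\le u\le s+\tau$. We have
$$D(A_u-A_s)=\sigma D(B_u-B_s)-(y_u-y_s).$$
So (2.3) gives
$$
a'(u)\le\frac{a(u)}\tau+C\tau\|G_u\|^2+2\big\langle\sigma|D(B_u-B_s)|+\mathrm{dist}(y_s),\,|P_u|\big\rangle.
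$$
Each entry of $D(B_u-B_s)$ is Gaussian with variance at most $C\tau$. Hence, for every $k$,
$$\mathbb E\big\|(|D(B_u-B_s)|-\tau^{1/3})_+\big\|^2\le C_k\tau^{2k}.$$
Pair this excess with $\|P_u\|$, and the remaining part, which is at most $\tau^{1/3}$, with $|P_u|_1$. Bound $\mathrm{dist}(y_s)$ by (2.2). After applying Gronwall's inequality and integrating in $s$, (2.6) and (2.7) bound the left side of (2.12) by
$$
C_k\,\tau\big(\tau^{1/3}+\tau^k\varepsilon^{-7/8}+\varepsilon^{1/4}\big).
$$
There are three cases.

- If $\tau^5\le\varepsilon\le\tau^{1/2}$, take $k=5$. The bound is at most $C\tau^{9/8}$.
- If $\varepsilon<\tau^5$, compare $A^\varepsilon$ with $A^{\tau^5}$. By (2.11) this costs at most $C\tau^{5/4}$.
- If $\varepsilon>\tau^{1/2}$, Cauchy–Schwarz and (2.7) bound the left side of (2.12) by $C\tau^2\varepsilon^{-3/2}\le C\tau^{5/4}$. ∎

The exponent in (2.12) exceeds one, and this lets us take the supremum over time separately at each site. Fix $\gamma\in(1/2,9/16)$. Let $H^\gamma$ be the Hilbert space of functions on $[0,T]$ with squared norm
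$$\int f^2+\iint\frac{|f(t)-f(s)|^2}{|t-s|^{1+2\gamma}}\,ds\,dt.$$
By Sobolev's embedding $H^\gamma\subset C^{\gamma-1/2}$, for $0<h\le T$,
$$
\sup|f|\le h^{-1/2}\|f\|_{L^2}+Ch^{\gamma-1/2}\|f\|_{H^\gamma}.\tag{2.13}
$$

**Corollary 2.5.** *Let $\theta$ solve (1.1), and put $y=D\theta$. For some $c>0$,*
$$
\mathbb E\Big\|\sup_{t\le T}|y^\varepsilon_t-y_t|\Big\|^2\le C\varepsilon^c.\tag{2.14}
$$
*Moreover, uniformly in $d$ and $\varepsilon$,*
$$
\mathbb E\Big\|\sup_{|t-s|\le h}|y^\varepsilon_t-y_s^\varepsilon|\Big\|^2\to0\qquad\text{as }h\to0.\tag{2.15}
$$

*Proof.* By (2.12) and the moment bounds, $DA^\varepsilon$ is bounded in mean square in $L^2(S;H^\gamma)$. The entries of $DB$ are Brownian motions with bounded variance parameters. These two facts give (2.15).

Apply (2.13) at each site to $y^\varepsilon-y^{\varepsilon'}=D(A^{\varepsilon'}-A^\varepsilon)$, with $h=T\varepsilon^{1/8}$, and use (2.11). This gives (2.14) with $y^{\varepsilon'}$ in place of $y$. Hence $\theta^\varepsilon$ converges uniformly to a continuous process $\theta^\circ$, and it remains to show that $\theta^\circ=\theta$.

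By (2.2) and (2.7), $\theta^\circ$ satisfies the constraints. Fix $d$, and let $\Psi_1$ be the finite convex part of $\Psi$. Since $\theta$ is feasible, $\langle y^\varepsilon-y,P^\varepsilon(y^\varepsilon)\rangle\ge0$. Convexity gives
$$\langle y^\varepsilon-y,(\phi_\varepsilon*v_1')(y^\varepsilon)\rangle\ge d^{-1}\big(\Psi_1(\theta^\varepsilon)-\Psi_1(\theta)\big)-C\varepsilon.$$
Taking $\theta'=\theta^\circ$ in (1.2) gives
$$\langle\theta^\varepsilon-\theta,dk\rangle\le d^{-1}\big(\Psi_1(\theta^\circ)-\Psi_1(\theta)\big)dt+\langle\theta^\varepsilon-\theta^\circ,dk\rangle.$$
Insert these inequalities in the differential of $\|\theta^\varepsilon-\theta\|^2$ and let $\varepsilon\to0$. Since $k$ has finite variation, we obtain
$$\|\theta_t^\circ-\theta_t\|^2\le C\int_0^t\|\theta^\circ_u-\theta_u\|^2du.$$
Thus $\theta^\circ=\theta$. ∎

## 3. Mean-field limit and propagation of chaos

### 3.1. Propositions and lemmas

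A *finite recursion* starts from $\theta^*$, $\theta_0$, finitely many increments of $B$, and the $z_i$. Each step does one of two things:

- it multiplies an earlier vector by $X$ or $X^{\mathsf T}$; or
- it applies a Lipschitz function, entry by entry, to earlier vectors of the same length.

On the sample side the function may also depend on $z_i$ in a Borel way. Its Lipschitz constant must then be uniform in $z$, and its value at the origin must be square integrable in $z$. The product $X\theta^*$ counts as the first multiplication. The same recursion can be run in $\mathcal H_1,\mathcal H_2$ with $\mathbf X=U+V^*$ and $\mathbf X^*=V+U^*$.

**Lemma 3.1.** *The joint empirical law of the vectors of length $d$ converges, in $\mathcal W_2$ and in probability, to the joint law of the corresponding variables on $\Omega_1$. The same holds on the sample side, jointly with $z$.*

*In the limiting recursion, $U^*v$ lies in the span of the variables to which $\mathbf X$ was applied before $v$ was formed. Likewise, $V^*u$ lies in the span of those to which $\mathbf X^*$ was applied before $u$ was formed.*

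By (A3), $\mathrm{dist}(0,I(z_i))\le|x_i\cdot\theta_0|$, so $F^\varepsilon(0)\in L^2(S)$ in the limit space. There (2.5) is an equation in $\mathcal H_1$ with Lipschitz coefficients, and it has a unique solution. Since $V^*B_t=0$, we have $DB_t=(B_t,UB_t)$, and both components are Brownian motions. Thus $y^\varepsilon$ has a version with continuous paths.

**Proposition 3.2.** *For fixed $\varepsilon$, the convergence of empirical measures in Theorem 1.2 holds for the regularized dynamics, with the limit given by (2.5) in $\mathcal H_1$. This limit satisfies (2.6), (2.7), (2.11) and (2.12) without the expectations, and $\sup_t\|\theta_t^\varepsilon\|\le C$. It also satisfies*
$$
\|\Lambda_t^\varepsilon-\Lambda_s^\varepsilon\|\le C_0\Big(\|A_t^\varepsilon-A_s^\varepsilon\|+\int_s^t|F_u|_1du\Big).\tag{3.1}
$$

**Proposition 3.3.** *There is a solution $(y,\Lambda)$ of (1.4) with the following properties.*

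1. *$y^\varepsilon\to y$ in $L^2(S;C[0,T])$.*
2. *Along some sequence $\varepsilon\to0$, $\Lambda_t^\varepsilon\to\Lambda_t$ weakly in $L^2(S)$ for every $t$.*
3. *The integral over $S$ of the measure $|d\Lambda|$ is absolutely continuous.*

**Lemma 3.4.** *Let $\sigma>0$, and let $L^\varepsilon$ be the sample component of $\Lambda^\varepsilon$ in the limit space. There are Borel functions $R^\varepsilon(t,\cdot)$, with $|R^\varepsilon|\le C$, such that*
$$
\mathbb E[\theta^\varepsilon_tB_s]=\sigma\int_0^{s\wedge t}R^\varepsilon(t,u)du,\qquad V^*\theta_t^\varepsilon=-\int_0^tR^\varepsilon(t,s)\,dL^\varepsilon_s.
$$

### 3.2. Proofs of Theorems 1.2 and 1.3 and Corollary 1.4

*Proof of Theorem 1.2.* Match each site of the original system with the same site of the regularized system. By (2.14), on $\mathcal G_d$ the mean square $\mathcal W_2$ distance between their empirical path laws is at most $C\varepsilon^c$, uniformly in $d$.

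For fixed $\varepsilon$, the regularized empirical laws converge by Proposition 3.2. As $\varepsilon\to0$, their limits converge to the laws of $(\vartheta^*,\theta)$ and $(z,r)$ by Proposition 3.3. The triangle inequality proves the first assertion.

The samples are exchangeable, so the second assertion follows from the first [23, Proposition I.2.2]. ∎

*Proof of Theorem 1.3.* Take the solution of Proposition 3.3 and fix $t$. The projection of $\theta_t^\varepsilon$ onto the Wiener integrals of $B$ is $\sigma\int_0^tR^\varepsilon(t,s)dB_s$. Since $\theta^\varepsilon_t\to\theta_t$ in $\mathcal H_1$, the functions $R^\varepsilon(t,\cdot)$ converge in $L^2[0,t]$ to a function $R(t,\cdot)$. It is bounded by $C$ and represents $\Sigma$ as stated.

Let $v\in\mathcal H_2$ be bounded. Choose continuous functions $R_k$, bounded by $C$, that converge to $R(t,\cdot)$ almost everywhere. By (2.6), the densities of the measures $\mathbb E|dL^\varepsilon|$ are uniformly integrable. Hence
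$$
\lim_{k\to\infty}\limsup_{\varepsilon\to0}\ \mathbb E\int_0^t|R^\varepsilon(t,s)-R_k(s)|\,|dL^\varepsilon_s|=0.
$$
Since $\mathbb E|dL|$ is absolutely continuous, also $\mathbb E\int_0^t|R(t,s)-R_k(s)|\,|dL_s|\to0$.

Along the sequence in Proposition 3.3, the functions $s\mapsto\langle v,L_s^\varepsilon\rangle$ converge pointwise and have uniformly bounded variation. So $\int R_k\,d\langle v,L^\varepsilon\rangle\to\int R_k\,d\langle v,L\rangle$ for each $k$. Passing to the limit in Lemma 3.4 gives
$$\langle v,V^*\theta_t\rangle=-\alpha\mathbb E\Big[v\int_0^tR(t,s)dL_s\Big]$$
for every bounded $v$. This proves (1.5).

If $\rho$ is quadratic, then $K_t=\lambda\int_0^t\theta_udu$. Take the inner product of the second line of (1.4) with $\psi=\vartheta^*$, $\theta_s$ and $B_s$. We have $\langle\mathbf X^*L_t,\psi\rangle=\alpha\mathbb E[L_t\,\mathbf X\psi]$, and $\mathbf X\psi$ equals $g$, $r_s$ and $\beta_s$ respectively. This gives (1.6). ∎

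*Proof of Corollary 1.4.* Fix data in $\mathcal G_d$. By (1.2), two solutions of (1.1) driven by the same noise satisfy $\|\theta_t-\theta'_t\|\le e^{-ct}\|\theta_0-\theta_0'\|$. Itô's formula and (1.2) with $\theta'=\bar\theta$ show that the drift of $\|\theta_t-\bar\theta\|^2$ is at most $C-c\|\theta_t-\bar\theta\|^2$. So there is a unique invariant law, and its second moment for $\|\cdot\|$ is at most $C$. Here $C$ does not depend on time.

Let $\nu^d_\infty$ be the empirical law associated with a sample from the invariant law. For each $t$ it can be coupled with $\nu_t^d$ so that
$$\mathbb E\,\mathcal W_2(\nu_t^d,\nu_\infty^d)\le Ce^{-ct}.$$
Theorem 1.2 and the second moment bound then give
$$\limsup_{d\to\infty}\mathbb E\big[\mathcal W_2(\nu^d_\infty,\nu_t);\mathcal G_d\big]\le Ce^{-ct}.$$
Hence $\mathcal W_2(\nu_t,\nu_s)\le C(e^{-ct}+e^{-cs})$. It follows that $\nu_t\to\nu_\infty$ exponentially fast and that $\nu^d_\infty\to\nu_\infty$ in probability. These bounds control $\mathcal W_2(\nu_t^d,\nu_t)$ for $t\ge T$ when $T$ is large, and Theorem 1.2 controls it for $t\le T$. ∎

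### 3.3. Proofs of the lemmas and propositions

*Proof of Lemma 3.1.* Suppose that $\mathbf X$ has so far been applied to $u^1,\dots,u^a$, and $\mathbf X^*$ to $v^1,\dots,v^b$. We claim that every variable formed on $\Omega_1$ is a function of $\vartheta^*,\vartheta_0,B$ and the $Vv^k$, and that every variable formed on $\Omega_2$ is a function of $\xi$ and the $Uu^k$.

Assume this up to the present step. A variable $u$ on $\Omega_1$ is then independent of $Vv$ whenever $v$ is orthogonal to all the $v^k$. So $V^*u\in\operatorname{span}(v^k)$, and in the same way $U^*v\in\operatorname{span}(u^k)$. This continues the induction and proves the last assertions of the lemma.

For the convergence we prove the following by induction. Up to an error that tends to zero in $\|\cdot\|$ in probability, each finite vector is given, entry by entry, by the function that defines the corresponding limit variable. The arguments of this function are the initial data and independent Gaussian vectors, one for each multiplication. The law of large numbers then gives convergence in $\mathcal W_2$.

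The claim holds for $X\theta^*$, whose entries are exactly i.i.d. standard normal. It is preserved by Lipschitz steps. Consider a multiplication $Xu$.

Subtract from $u$ the linear combination of earlier inputs that is its projection in the limit. If the limiting remainder is zero, omit the multiplication. Since $\|X\|_{\rm op}$ is bounded with probability tending to one, this changes later vectors by $o(1)$. Otherwise normalize the remainder. We may thus assume that $u^1,\dots,u^a,u$ are orthonormal in the limit, and likewise $v^1,\dots,v^b$.

Let $\Pi$ and $\Pi'$ be the projections onto the spans of the finite vectors $u^k$ and $v^k$. Given the past, $X\Pi$ and $\Pi'X$ are known. The matrix $(1-\Pi')X(1-\Pi)$ is distributed as the same compression of an independent copy of $X$. As $\|\Pi u\|\to0$,
$$
Xu=\eta+\sum_{k\le b}v^k\langle X^{\mathsf T}v^k,u\rangle+o(1),
$$
where $\eta$ is a standard Gaussian vector independent of the past.

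By the induction hypothesis, $\langle X^{\mathsf T}v^k,u\rangle$ tends to $\langle Vv^k+U^*v^k,u\rangle$. This equals $\langle Vv^k,u\rangle$, because $U^*v^k\in\operatorname{span}(u^1,\dots,u^a)$. The sum therefore corresponds to $V^*u$. The vector $\eta$ corresponds to $Uu$, which is standard normal and independent of all earlier variables on $\Omega_2$. Multiplication by $X^{\mathsf T}$ is treated in the same way. ∎

*Proof of Proposition 3.2.* Consider the Euler scheme
$$
\theta^{k+1}=\theta^k-hD^*F^\varepsilon(D\theta^k)+\sigma\Delta_kB,\qquad\Delta_kB=B_{(k+1)h}-B_{kh}.\tag{3.2}
$$
For fixed $\varepsilon$, the Lipschitz constant of the drift and its norm at the origin are bounded independently of $d$. By Gronwall's inequality, the mean square error of the scheme at each time is at most $C_\varepsilon h$. This holds on $\mathcal G_d$ and in $\mathcal H_1$.

The scheme is a finite recursion. By Lemma 3.1, the joint empirical laws of $y_t^\varepsilon$, $F^\varepsilon(y^\varepsilon_t)$ and $\Lambda^\varepsilon_t$ converge, for finitely many $t$ and $\varepsilon$. The same therefore holds for norms of their linear combinations. By (2.15), and its counterpart in the limit space, the convergence of $y^\varepsilon$ extends to path space. That counterpart holds for fixed $\varepsilon$ because $DA^\varepsilon$ is Lipschitz in time with values in $L^2(S)$.

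The estimates of Section 2 pass to the limit by Fatou's lemma. Inequality (3.1) is the limit of (2.1), applied to $\Lambda_t^\varepsilon-\Lambda_s^\varepsilon$. ∎

*Proof of Proposition 3.3.* By (2.11)–(2.13) in the limit space, $y^\varepsilon$ is Cauchy in $L^2(S;C[0,T])$, exactly as in Corollary 2.5. Let $y=(\theta,r)$ be its limit. Then $y_t=D\theta_t$. By (2.2) and (2.7), $y$ takes values in the prescribed intervals.

By (2.6),
$$
\int_0^{T-\tau}\Big(\int_s^{s+\tau}|F_u|_1du\Big)^2ds\le C\tau^{1/3}\cdot\tau\int_0^T|F_u|_1du\le C\tau^{4/3}.
$$
Together with (3.1) and (2.12), this shows that $\Lambda^\varepsilon$ is bounded in the Hilbert space $L^2(S;H^\gamma)$.

Choose $\varepsilon_m\to0$ so that $\Lambda^{\varepsilon_m}$ converges weakly in that space to some $\Lambda$, and so that $y^{\varepsilon_m}\to y$ uniformly in time at almost every site. The limit $\Lambda$ has continuous paths and a square integrable supremum. The linear equations in (1.4) pass to the weak limit.

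By Mazur's lemma, there are convex combinations $\sum_{m\ge k}\lambda_{km}\Lambda^{\varepsilon_m}$ that converge strongly to $\Lambda$. After passing to a subsequence, they converge uniformly in time at almost every site. Total variation is convex and lower semicontinuous. So (2.6) and Fatou's lemma give
$$\int_S|d\Lambda|(\Gamma)\le C|\Gamma|^{1/3}$$
for open sets $\Gamma$, and then for Borel sets. This proves integrability of the variation and property 3.

It remains to check (1.3). Put $N_t^\varepsilon=\Lambda_t^\varepsilon-\int_0^t(\phi_\varepsilon*v_2')(y^\varepsilon_u)du$. For $c\in I$, convexity of $v_1$ and (2.3) give
$$
\int_s^t(y^\varepsilon_u-c)\,dN^\varepsilon_u\ge\int_s^t\big(v_1(y_u^\varepsilon)-v_1(c)\big)du-C\varepsilon.
$$
Average these inequalities with the weights $\lambda_{km}$, and replace $y^{\varepsilon_m}$ by $y$ on the left. The error is at most
$$
\sup_{m\ge k}\sup_u|y_u^{\varepsilon_m}-y_u|\ \cdot\ \sum_m\lambda_{km}\mathrm{TV}(N^{\varepsilon_m}).
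$$
The first factor tends to zero. The second is bounded in $L^1(S)$. By Fatou's lemma, at almost every site it stays bounded along some subsequence of $k$.

Along that subsequence, $\sum_m\lambda_{km}N^{\varepsilon_m}$ converges uniformly to $N$ with bounded variation. The integrals of the continuous function $y-c$ therefore converge. This proves (1.3), simultaneously for all $c$, $s$ and $t$. ∎

*Proof of Lemma 3.4.* Use (3.2) with $h=t/k$. In the limit space, define $R_j$ for $j<k$ by $\mathbb E[\theta^k\Delta_jB]=\sigma hR_j$.

In dimension $d$, Gaussian integration by parts gives
$$
\mathbb E\langle\theta^k,\Delta_jB\rangle=\sigma h\,\mathbb E\,\frac1d\operatorname{tr}\prod_{j<i<k}\Big(1-hD^*\operatorname{diag}\big((F^\varepsilon)'(D\theta^i)\big)D\Big).
$$
Since $-M\le(F^\varepsilon)'\le C\varepsilon^{-2}$, for small $h$ each factor is symmetric with spectrum in $[0,1+Ch]$. The product thus has norm at most $e^{CT}$. The inner products converge by Lemma 3.1 and have bounded second moments on $\mathcal G_d$. Hence $|R_j|\le e^{CT}$.

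Let $F^j\in\mathcal H_2$ be the sample component of $F^\varepsilon(D\theta^j)$. By Lemma 3.1, $U^*F^j$ lies in the span of $\vartheta^*,\theta^0,\dots,\theta^j$. By induction, $\theta^k$ is a function of $(\vartheta^*,\vartheta_0)$ and of the Gaussian variables
$$\zeta_j=\sigma\Delta_jB-hVF^j,\qquad j<k.$$
In particular, $\theta^k$ is independent of the increments of $B$ after time $t$.

For $v\in\mathcal H_2$, the Gaussian variable
$$
Vv+\sigma^{-1}\sum_{j<k}\langle v,F^j\rangle\Delta_jB
$$
is uncorrelated with every $\zeta_j$, and so it is independent of $\theta^k$. Taking its covariance with $\theta^k$ gives
$$\langle V^*\theta^k,v\rangle=-\sum_{j<k}hR_j\langle F^j,v\rangle.$$

Now let $h\to0$. Then $\theta^k\to\theta_t^\varepsilon$ in $\mathcal H_1$. By Bessel's inequality, the step function with values $R_j$ converges in $L^2[0,t]$ to the kernel $R^\varepsilon(t,\cdot)$ of $\theta^\varepsilon_t$. The discrete forces converge in $\mathcal H_2$, uniformly in time. Both identities of the lemma follow. ∎

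## 4. Uniqueness for the limit equations

*Proof of Theorem 1.1.* Existence is part of Proposition 3.3. Let $(y,\Lambda)$ and $(y',\Lambda')$ be two solutions, and write $\delta$ for the difference between them.

**Monotonicity at one site.** Approximation by step functions extends (1.3) to continuous test paths with values in $I$. Test each solution against the other and add. The terms containing $v_1$ cancel, so $\int_0^t\delta y\,d(\delta N)\ge0$. Since $v_2'$ is $M$-Lipschitz,
$$
\int_0^t\delta y_u\,d(\delta\Lambda)_u\ge-M\int_0^t|\delta y_u|^2du.\tag{4.1}
$$

**Integrability.** We claim that $\sup_u|\delta y_u|\cdot\mathrm{TV}(\delta\Lambda)$ is integrable over $S$.

Where $I$ is bounded, $|\delta y|\le M$ and the variation is integrable. Where $I$ is unbounded below, divide (1.3) by $|c|$ and let $c\to-\infty$. This shows that $N_t+Mt$ is nondecreasing, so
$$\mathrm{TV}(N)\le|N_T|+2MT.$$
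The case where $I$ is unbounded above is symmetric. At such sites $\mathrm{TV}(\Lambda)$ and $\mathrm{TV}(\Lambda')$ are square integrable, and the claim follows from Cauchy–Schwarz.

**The energy identity.** We have $\delta\theta_t=-D^*\delta\Lambda_t$ and $\delta y_t=D\,\delta\theta_t$. For any partition $(t_j)$ of $[0,t]$,
$$
\|\delta\theta_t\|^2=-\sum_j\big\langle\delta y_{t_j}+\delta y_{t_{j+1}},\ \delta\Lambda_{t_{j+1}}-\delta\Lambda_{t_j}\big\rangle.
$$
Let the mesh tend to zero. At almost every site the sum converges to $2\int_0^t\delta y\,d(\delta\Lambda)$. By the claim, dominated convergence applies on $S$. With (4.1) we obtain
$$
\|\delta\theta_t\|^2\le2M\int_0^t\|\delta y_u\|^2du\le2M\|D\|_{\rm op}^2\int_0^t\|\delta\theta_u\|^2du.
$$
Gronwall's inequality gives $\delta\theta_t=0$, and then $\delta r_t=0$, for every $t$. Since the paths are continuous, the two pairs $(\theta,r)$ are indistinguishable. ∎
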